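\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{A Short Proof of the Optimal Sub-packetization of Private Information Retrieval from Uncoded Storage Constrained Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the sub-packetization of uncoded Storage Constrained Private Information Retrieval (SC-PIR), where each of $N$ servers holds a fraction $M/N$ of a library of $K$ files. Zhu, Yan, Tang and Miao showed that the least sub-packetization of a capacity-achieving linear scheme is $\eta^*(M-1)$, where $\eta^*$ is the least number of $M$-sets of servers over which the library can be spread with the same load on every server. We give a short, self-contained proof. A single induction, which deletes one file or one server at a time, yields both the capacity bound and the equalities that a capacity-achieving scheme must satisfy. These equalities force every packet to be at most a $1/(M-1)$ fraction of the part of its file that is stored at the same servers, and the lower bound follows by counting. Like the original proof, ours uses $K\geq 3$. This hypothesis is missing from the original statement, and we show by an example that it is necessary.
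\end{abstract}

\begin{IEEEkeywords}
Private information retrieval, uncoded storage, sub-packetization, capacity, converse.
\end{IEEEkeywords}

\section{Introduction}

Private Information Retrieval (PIR), which originates with Chor \emph{et al.} \cite{Chor}, allows a user to fetch one of $K$ files from $N$ servers so that no single server learns which file was fetched. Two measures of a scheme are its \emph{rate}, the file size divided by the download, and its \emph{sub-packetization}, the number of packets into which a file is cut. For servers that hold the entire library, Sun and Jafar \cite{SJ} found the best rate, or \emph{capacity}. Tian, Sun and Chen \cite{TSC} attained it with $N-1$ packets, and proved this number optimal for linear schemes by examining the cases of equality in the converse of \cite{SJ}. Their method has recently been extended to colluding servers \cite{DPKK}.

In uncoded Storage Constrained PIR (SC-PIR), a server has room for only a fraction $M/N$ of the library. For integer $M$, Attia, Kumar and Tandon \cite{AKT} proved that the capacity equals that of $M$ servers with full storage. Banawan \emph{et al.} \cite{BAWU} carried the same converse over to servers of unequal sizes, and Woolsey, Chen and Ji \cite{WCJ} gave a general way to assemble SC-PIR schemes from full-storage ones. Zhu, Yan, Tang and Miao \cite[Theorems 1 and 3]{ZYTM} then characterized the optimal sub-packetization of capacity-achieving linear SC-PIR schemes as $\eta^*(M-1)$, with $\eta^*$ the value of Problem 1 below.

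The difficulty of this theorem lies in the lower bound, and the proof in \cite{ZYTM} is the only one that we know. It reworks the converse of \cite{AKT}: entropies are averaged over sets of files, sets of servers and permutations of servers, the resulting recursion is expanded into nested harmonic sums, and these are evaluated and optimized by results quoted from \cite{AKT}. Three structural properties of linear answers are then extracted from the cases of equality and combined into a contradiction. Our contributions are as follows.
\begin{enumerate}
\item We replace the averages, the permutations and the nested sums by one recursion with nonnegative coefficients, namely \eqref{eq:excess}. It gives the capacity bound, and it shows at once that equality for the whole system implies equality for every subset of the servers.
\item We replace the three structural properties by one inequality, P3, which also holds for nonlinear schemes. For linear schemes it bounds the size of each packet. This is stronger than the bound on their number, and it covers packets of unequal sizes with no extra argument.
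\item We settle the range of $K$. The theorem is stated in \cite{ZYTM} for all $K$, but the proof of \cite[Lemma 3]{ZYTM} selects three distinct files. We prove the theorem for all $K\geq3$ and $2\leq M\leq N$, and we show that it is false for $K=1$ and $K=2$.
\end{enumerate}

The lower bound uses only elementary properties of entropy and Jensen's inequality, but several of its ideas come from earlier work. The step that deletes a file is that of \cite{SJ}. Conditioning on the storage of a server in place of its answer is from \cite{AKT}, as is the download bound \eqref{eq:chain} that we reprove. Reading off equality conditions for each realization of the queries is the method of \cite{TSC}, which was applied to $M$-sets of servers in \cite{ZYTM}. Identity \eqref{eq:potential} is an instance of the equation that defines the Hart--Mas-Colell potential of a cooperative game \cite{HM}. The matching construction is the known one \cite{TSC,WCJ,ZYTM}.

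Section \ref{sec:model} fixes the model. Section \ref{sec:lower} proves the lower bound, with the entropy argument placed in the Appendix, and Section \ref{sec:scheme} attains it. Section \ref{sec:two} treats $K\leq2$, and Section \ref{sec:conclusion} concludes.

We use the following conventions.
\begin{itemize}
\item $[a:b]=\{a,a+1,\ldots,b\}$, which is empty if $a>b$;
\item $X_{\cT}=(X_n)_{n\in\cT}$ and $X_{a:b}=X_{[a:b]}$;
\item $\cS$ denotes a nonempty subset of $[1:N]$, and $\cT\setminus n$ stands for $\cT\setminus\{n\}$;
\item $f(x)\triangleq1+x^{-1}+\cdots+x^{-(K-1)}$ for $x>0$.
\end{itemize}

\section{System Model}\label{sec:model}

We work in the model of \cite{ZYTM}. The files $W_1,\ldots,W_K$ are independent and uniform on $\mathbb{F}_q^L$, and entropies are taken to base $q$. There are $N$ servers with normalized storage $\mu=M/N$, where $M\in[2:N]$. A scheme chooses the file length $L$ and specifies two phases.

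\textbf{Storage Phase:} The symbols of $W_k$ are partitioned into nonempty packets $W_{k,1},\ldots,W_{k,F}$, where $F$ is the sub-packetization. The size of $W_{k,i}$ and the set of servers that store it may depend on $i$, but not on $k$. The collection $Z_n$ of packets at server $n$ satisfies $H(Z_n)\leq\mu KL$.

Let $W_{k,\cS}$ consist of the packets of $W_k$ that are stored at the servers in $\cS$ and nowhere else. Denote their number by $F_{\cS}$ and their total size by $\alpha_{\cS}L$. Every packet has to be stored somewhere, so
\begin{equation}\label{eq:storage}
F=\sum_{\cS}F_{\cS},\qquad \sum_{\cS}\alpha_{\cS}=1,\qquad \sum_{\cS\ni n}\alpha_{\cS}\leq\mu\quad\forall\,n\in[1:N].
\end{equation}

\textbf{Retrieval Phase:} To obtain $W_\theta$, the user draws discrete queries $Q^{[\theta]}=(Q_1^{[\theta]},\ldots,Q_N^{[\theta]})$ independently of the files. Server $n$ returns $A_n^{[\theta]}=\varphi_n(Q_n^{[\theta]},Z_n)$ for a fixed function $\varphi_n$. There are two requirements.
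\begin{itemize}
\item \emph{Correctness:} $W_\theta$ is a function of $Q^{[\theta]}$ and $A_{1:N}^{[\theta]}$.
\item \emph{Privacy:} for each $n$, the distribution of $Q_n^{[\theta]}$, or equivalently that of $(Q_n^{[\theta]},A_n^{[\theta]},Z_n)$, does not depend on $\theta$.
\end{itemize}
A \emph{realization} of $Q^{[\theta]}$ is a value $\bu=(u_1,\ldots,u_N)$ that has positive probability. The download cost is
\[
D\triangleq\sum_{n=1}^N H\big(A_n^{[\theta]}\,\big|\,Q_n^{[\theta]}\big).
\]
A scheme is \emph{capacity-achieving} if $D=Lf(M)$. That $1/f(M)$ is the capacity \cite{AKT} will be reproved along the way.

\begin{Remark}
The average download is written as $\sum_nH(A_n^{[\theta]})$ in \cite{ZYTM}, and it is the expected number of downloaded symbols in \cite{TSC}. Both quantities are at least $D$, and $D\geq Lf(M)$ by Lemma \ref{lem:necessary}. A scheme that achieves capacity in either sense therefore does so in ours, and our lower bound applies to it. In our constructions, $D$ equals the expected number of downloaded symbols.
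\end{Remark}

\begin{Definition}[Linear Scheme]
A scheme is \emph{linear} if each answer is a list of $\mathbb{F}_q$-linear combinations of packets stored at the server, with coefficients determined by the query it received. Packets of different sizes are padded with zeros before they are added.
\end{Definition}

\section{The Lower Bound on Sub-packetization}\label{sec:lower}

The bound is expressed through the following problem from \cite{ZYTM}.

\begin{Definition}
\textbf{Problem 1} asks for nonnegative weights $\{\alpha_{\cS}\}_{|\cS|=M}$ that satisfy
\begin{equation}\label{eq:feasible}
\sum_{|\cS|=M,\ \cS\ni n}\alpha_{\cS}=\mu,\quad\forall\,n\in[1:N],
\end{equation}
with as few nonzero weights as possible. The least number of nonzero weights is denoted by $\eta^*$.
\end{Definition}

The constant weights $1/\binom{N}{M}$ are feasible. Summing \eqref{eq:feasible} over $n$ shows that feasible weights always add up to $1$.

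\subsection{Necessary Conditions for Achieving Capacity}

The next lemma, proved in the Appendix, does not assume linearity. Conditions P1 and P2 are those of \cite[Lemma 1]{ZYTM}. Condition P3 limits the interference caused by $W_{1,\cS}$ while $W_2$ is being retrieved.

\begin{Lemma}\label{lem:necessary}
Let $K\geq2$. Every SC-PIR scheme has $D\geq Lf(M)$, and a capacity-achieving scheme has the following properties.
\begin{enumerate}
\item[P1.] $\alpha_{\cS}=0$ whenever $|\cS|\neq M$.
\item[P2.] $\sum_{\cS\ni n}\alpha_{\cS}=\mu$ for every $n\in[1:N]$.
\item[P3.] If $K\geq3$, then for every $\cS$ of size $M$ and every realization $\bu$ of $Q^{[2]}$,
\[
H\big(A_{\cS}^{[2]}\,\big|\,W_{2:K},Z_{[1:N]\setminus\cS},Q^{[2]}=\bu\big)\leq\frac{\alpha_{\cS}L}{M-1}.
\]
\end{enumerate}
\end{Lemma}

\subsection{Size and Number of Packets in Linear Schemes}

\begin{Lemma}\label{lem:size}
Let $K\geq3$. In a capacity-achieving linear SC-PIR scheme, every packet in $W_{k,\cS}$ has at most $\alpha_{\cS}L/(M-1)$ symbols.
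\end{Lemma}

\begin{IEEEproof}
It suffices to consider a packet $W_{1,i}$ in $W_{1,\cS}$. By P1, $|\cS|=M$. Take any realization of $Q^{[1]}$. Since the user recovers $W_{1,i}$, some server $n$ receives a query $u_n$ that gives $W_{1,i}$ a nonzero coefficient in one of its linear combinations. This server stores $W_{1,i}$, so $n\in\cS$. By privacy, $u_n$ is also the $n$-th entry of some realization $\bu$ of $Q^{[2]}$.

Let $V$ consist of all packets of the library other than $W_{1,i}$. Given $V$, the answer to $u_n$ determines $W_{1,i}$. Moreover, $V$ contains both $W_{2:K}$ and $Z_{[1:N]\setminus\cS}$. Hence
\[
H(W_{1,i})\leq H\big(A_n^{[2]}\,\big|\,V,Q^{[2]}=\bu\big)\leq H\big(A_{\cS}^{[2]}\,\big|\,W_{2:K},Z_{[1:N]\setminus\cS},Q^{[2]}=\bu\big),
\]
and P3 finishes the proof.
\end{IEEEproof}

\begin{Theorem}\label{thm:lower}
For $K\geq3$ and $M\in[2:N]$, every capacity-achieving linear SC-PIR scheme has $F\geq\eta^*(M-1)$.
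\end{Theorem}

\begin{IEEEproof}
By P1 and P2, the weights $\alpha_{\cS}$ are feasible for Problem 1, so at least $\eta^*$ of them are positive. By Lemma \ref{lem:size}, $F_{\cS}\geq M-1$ whenever $\alpha_{\cS}>0$.
\end{IEEEproof}

\section{A Linear Scheme Attaining the Lower Bound}\label{sec:scheme}

Following \cite{WCJ,ZYTM}, we run the scheme of \cite{TSC} separately on each set of servers that has positive weight.

\begin{Lemma}\label{lem:scheme}
Every rational feasible solution of Problem 1 with $\eta$ nonzero weights is realized by a capacity-achieving linear SC-PIR scheme with $F=\eta(M-1)$.
\end{Lemma}

\begin{IEEEproof}
Choose $L$ so that all the numbers $\alpha_{\cS}L/(M-1)$ are integers. Cut $W_k$ into parts $W_{k,\cS}$ of size $\alpha_{\cS}L$, and store $W_{k,\cS}$ at the servers in $\cS$. The storage constraint holds by \eqref{eq:feasible}.

For each $\cS$ with $\alpha_{\cS}>0$, proceed independently as follows. Label the servers in $\cS$ by $\mathbb{Z}_M$. Cut $W_{k,\cS}$ into equal packets $X_{k,1},\ldots,X_{k,M-1}$, and put $X_{k,0}=\mathbf{0}$. The user draws $\mathbf{r}$ uniformly from $\mathbb{Z}_M^K$ and sends $\mathbf{r}+m\mathbf{e}_\theta$ to server $m$, where $\mathbf{e}_\theta$ is the $\theta$-th unit vector. On receiving $\mathbf{v}$, a server returns $\sum_kX_{k,v_k}$. If $\mathbf{v}=\mathbf{0}$, this sum is known to be zero and nothing is sent.

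Each query is uniform whatever $\theta$ is, which gives privacy. The $M$ sums are $X_{\theta,j}+\sum_{k\neq\theta}X_{k,r_k}$ for $j\in\mathbb{Z}_M$, and subtracting the one with $j=0$ from the others recovers $W_{\theta,\cS}$. The expected download is
\[
\sum_{\cS}M\big(1-M^{-K}\big)\frac{\alpha_{\cS}L}{M-1}=Lf(M),
\]
as required.
\end{IEEEproof}

Lemmas \ref{lem:necessary} and \ref{lem:scheme} recover \cite[Corollary 1]{ZYTM}: for $K\geq2$, the weights of a storage design are those of a capacity-achieving scheme if and only if they satisfy P1 and P2. We can now complete the main theorem.

\begin{Theorem}\label{thm:main}
For $K\geq3$ and $M\in[2:N]$, the least sub-packetization of a capacity-achieving linear SC-PIR scheme is
\[
F^*=\eta^*(M-1).
\]
\end{Theorem}

\begin{IEEEproof}
The feasible solutions that vanish outside the support of a given optimal solution form a nonempty polytope defined by rational constraints. Any vertex of this polytope is a rational optimal solution. Apply Lemma \ref{lem:scheme} to it, and combine the result with Theorem \ref{thm:lower}.
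\end{IEEEproof}

The explicit estimates of \cite{ZYTM} follow as they do there.

\begin{Corollary}\label{cor:bounds}
For $2\leq M<N$,
\[
\left\lceil\frac{N}{\min\{M,N-M\}}\right\rceil\leq\eta^*\leq\frac{N}{\gcd(N,M)}.
\]
Hence, for $K\geq3$, the achievable sub-packetization $\frac{N(M-1)}{\gcd(N,M)}$ is at most $\frac{\min\{M,N-M\}}{\gcd(N,M)}F^*$, and it is optimal when $\min\{M,N-M\}$ divides $N$.
\end{Corollary}

\begin{IEEEproof}
Applying \eqref{eq:feasible} to a server in $\cS$ and to a server outside $\cS$ gives $\alpha_{\cS}\leq\min\{\mu,1-\mu\}$. The weights add up to $1$, so the lower bound follows. For the upper bound, let $d=\gcd(N,M)$, arrange the servers in a cycle of $N/d$ blocks of size $d$, and give weight $d/N$ to each union of $M/d$ consecutive blocks. The last assertion follows from Lemma \ref{lem:scheme} and Theorem \ref{thm:main}.
\end{IEEEproof}

\section{Schemes Below the Bound for Fewer Than Three Files}\label{sec:two}

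With two files, a scheme can gain by adding packets that are stored on different sets of servers. That a small library may allow smaller messages was observed for MDS-coded storage in \cite{ZTSL}.

\begin{Example}
Let $K=2$, $N=4$ and $M=3$. Corollary \ref{cor:bounds} gives $\eta^*=4$, so $\eta^*(M-1)=8$. We construct a capacity-achieving linear scheme with $F=L=4$.

Each packet is one symbol. Server $n$ stores the packets of both files whose index differs from $n$, which makes $6=\mu KL$ symbols. Write $(x_1,\ldots,x_4)$ for the desired file and $(y_1,\ldots,y_4)$ for the other one. The user draws a uniform ordering $(g,h,i,j)$ of $[1:4]$ and, independently, one row of the following table of requests.
\[
\begin{array}{c|c|c|c|c}
\text{probability}&\text{server }g&\text{server }h&\text{server }i&\text{server }j\\\hline
1/3&x_h&x_i&x_j&x_g\\
2/3&y_h&y_g&(x_g+y_g,\ x_j+y_h)&(x_h+y_h,\ x_i+y_g)
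\end{array}
\]
A query consists only of the coefficients of the requested combinations with respect to $W_1$ and $W_2$. Every server stores the packets it is asked about, and either row determines $x_1,\ldots,x_4$.

For privacy, fix a server $n$ and let $(r,s,t)$ be a uniform ordering of $[1:4]\setminus n$. The request to server $n$ is distributed as
\[
x_r,\qquad y_r,\qquad\text{or}\qquad(x_r+y_r,\ x_s+y_t),
\]
each with probability $1/3$. Interchanging $x$ and $y$ interchanges the first two cases, and it interchanges $s$ and $t$ in the third. The distribution of the query is therefore the same for $\theta=1$ and $\theta=2$. Finally, $D=\frac13\cdot4+\frac23\cdot6=\frac{16}{3}=Lf(3)$.
\end{Example}

For $K=1$, use the same placement and download each of the four packets once. Thus Theorems \ref{thm:lower} and \ref{thm:main} extend to neither $K=1$ nor $K=2$.

\section{Conclusion}\label{sec:conclusion}

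We derived the formula $F^*=\eta^*(M-1)$ of \cite{ZYTM} from two entropy inequalities, one induction and a bound on the size of a single packet. The formula holds for every $K\geq3$ and can fail for smaller $K$. We have not determined the optimal sub-packetization for two files.

\section*{Appendix}

We prove Lemma \ref{lem:necessary}. Throughout, $K\geq2$ and the scheme need not be linear.

\subsection{Deleting a File or a Server}

For $k\in[0:K]$ and $\cT\subseteq[1:N]$, put
\[
Y_{k,\cT}\triangleq\big(W_{k+1:K},Z_{[1:N]\setminus\cT}\big),\qquad L(\cT)\triangleq L\sum_{\cS\subseteq\cT}\alpha_{\cS}.
\]
Conditioning on $Y_{k,\cT}$ leaves $L(\cT)$ unknown symbols in each of the first $k$ files, namely those stored only inside $\cT$. Define the \emph{download} and the \emph{interference} of this subsystem by
\begin{align*}
D_k(\cT)&\triangleq\sum_{n\in\cT}H\big(A_n^{[\theta]}\,\big|\,Y_{k,\cT},Q^{[\theta]}\big),&&k\in[1:K],\\
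J_k(\cT)&\triangleq H\big(A_{\cT}^{[k+1]}\,\big|\,Y_{k,\cT},Q^{[k+1]}\big),&&k\in[0:K-1].
\end{align*}
Since the queries are independent of the files, the $n$-th term of $D_k(\cT)$ equals
\[
\sum_u\Pr\big(Q_n^{[\theta]}=u\big)\,H\big(\varphi_n(u,Z_n)\,\big|\,Y_{k,\cT}\big).
\]
By privacy, $D_k(\cT)$ is therefore the same for all $\theta$. Note that $D_K([1:N])=D$ and $J_0(\cT)=J_k(\emptyset)=0$.

\begin{Lemma}\label{lem:steps}
For every $\cT\subseteq[1:N]$,
\begin{align}
D_k(\cT)&\geq L(\cT)+J_{k-1}(\cT),&&k\in[1:K],\label{eq:file}\\
\sum_{n\in\cT}\big[J_k(\cT)-J_k(\cT\setminus n)\big]&\geq D_k(\cT),&&k\in[1:K-1].\label{eq:server}
\end{align}
\end{Lemma}

\begin{IEEEproof}
We omit the superscript $[\theta]$. For \eqref{eq:file}, take $\theta=k$. For every realization $\bu$,
\begin{align}
\sum_{n\in\cT}H(A_n\,|\,Y_{k,\cT},Q=\bu)&\geq H(A_{\cT}\,|\,Y_{k,\cT},Q=\bu)\notag\\
&\overset{(a)}{=}H(W_k,A_{\cT}\,|\,Y_{k,\cT},Q=\bu)\notag\\
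&\overset{(b)}{=}L(\cT)+H(A_{\cT}\,|\,Y_{k-1,\cT},Q=\bu),\label{eq:pointwise}
\end{align}
where $(a)$ follows from correctness, because $Y_{k,\cT}$ and $\bu$ determine the answers outside $\cT$, and $(b)$ is the chain rule. Now average over $\bu$.

For \eqref{eq:server}, take $\theta=k+1$ and $n\in\cT$. Since $A_n$ is a function of $Z_n$ and $Q$,
\begin{align*}
J_k(\cT)&=H(A_n\,|\,Y_{k,\cT},Q)+H(A_{\cT\setminus n}\,|\,A_n,Y_{k,\cT},Q)\\
&\geq H(A_n\,|\,Y_{k,\cT},Q)+H(A_{\cT\setminus n}\,|\,Z_n,Y_{k,\cT},Q).
\end{align*}
The last term is $J_k(\cT\setminus n)$. Now sum over $n\in\cT$.
\end{IEEEproof}

\subsection{The Least Possible Interference}

We compare $J_k(\cT)$ with
\[
G_k(\cT)\triangleq L\sum_{\cS\subseteq\cT}\alpha_{\cS}\left(\frac1{|\cS|}+\cdots+\frac1{|\cS|^k}\right),\qquad G_0(\cT)\triangleq0.
\]

\begin{Lemma}\label{lem:compare}
For all $k\in[0:K-1]$ and $\cT\subseteq[1:N]$, we have $J_k(\cT)\geq G_k(\cT)$. If equality holds for $(k,\cT)=(K-1,[1:N])$, then it holds for all $(k,\cT)$.
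\end{Lemma}

\begin{IEEEproof}
Let $k\in[1:K-1]$. The term of $\cS\subseteq\cT$ occurs in $G_k(\cT)-G_k(\cT\setminus n)$ exactly when $n\in\cS$, that is, for $|\cS|$ values of $n$. Hence
\begin{equation}\label{eq:potential}
\sum_{n\in\cT}\big[G_k(\cT)-G_k(\cT\setminus n)\big]=L(\cT)+G_{k-1}(\cT).
\end{equation}
Combine \eqref{eq:file} with \eqref{eq:server} and subtract \eqref{eq:potential}. For the excess $E\triangleq J-G$, this gives
\begin{equation}\label{eq:excess}
|\cT|\,E_k(\cT)\geq E_{k-1}(\cT)+\sum_{n\in\cT}E_k(\cT\setminus n).
\end{equation}
The excess is zero if $k=0$ or $\cT=\emptyset$, so it is nonnegative everywhere by induction on $k+|\cT|$. Consequently, if the left side of \eqref{eq:excess} is zero, so is every term on the right. The second claim follows, since every pair $(k,\cT)$ is reached from $(K-1,[1:N])$ by lowering $k$ and deleting servers.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:necessary}}

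The function $f$ is strictly convex and strictly decreasing. We have
\begin{equation}\label{eq:chain}
D\overset{(a)}{\geq}L+J_{K-1}([1:N])\overset{(b)}{\geq}L\sum_{\cS}\alpha_{\cS}f(|\cS|)\overset{(c)}{\geq}Lf\Big(\sum_{\cS}\alpha_{\cS}|\cS|\Big)\overset{(d)}{\geq}Lf(M),
\end{equation}
where $(a)$ is \eqref{eq:file}; $(b)$ is Lemma \ref{lem:compare}; $(c)$ is Jensen's inequality; and $(d)$ holds because $\sum_{\cS}\alpha_{\cS}|\cS|=\sum_n\sum_{\cS\ni n}\alpha_{\cS}\leq M$ by \eqref{eq:storage}.

Suppose that $D=Lf(M)$. Equality in $(d)$ gives P2 and $\sum_{\cS}\alpha_{\cS}|\cS|=M$. Equality in $(c)$ then gives P1. Equality in $(b)$ gives $J=G$ everywhere, by Lemma \ref{lem:compare}. In view of \eqref{eq:potential}, both \eqref{eq:file} and \eqref{eq:server} are then equalities for all $k\in[1:K-1]$ and all $\cT$.

To prove P3, let $K\geq3$ and $|\cS|=M$. By P1, $L(\cS)=\alpha_{\cS}L$ and $J_1(\cS\setminus n)=G_1(\cS\setminus n)=0$ for $n\in\cS$. The equalities in \eqref{eq:server} for $k=1$ and in \eqref{eq:file} for $k=2$ thus read
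\begin{equation}\label{eq:means}
D_1(\cS)=MJ_1(\cS),\qquad D_2(\cS)=\alpha_{\cS}L+J_1(\cS).
\end{equation}
The second of these is the only place where $K\geq3$ is needed. Take $\theta=2$, and for a realization $\bu$ put
\[
j(\bu)\triangleq H(A_{\cS}\,|\,Y_{1,\cS},Q=\bu),\qquad d_k(\bu)\triangleq\sum_{n\in\cS}H(A_n\,|\,Y_{k,\cS},Q=\bu),\quad k=1,2.
\]
Their averages over $\bu$ are $J_1(\cS)$ and $D_k(\cS)$. Each term of $d_1(\bu)$ is at most $j(\bu)$, so $d_1(\bu)\leq Mj(\bu)$. Also, $d_2(\bu)\geq\alpha_{\cS}L+j(\bu)$ by \eqref{eq:pointwise}. By \eqref{eq:means}, both inequalities are tight on average, and hence tight for every realization. Since conditioning on $W_2$ cannot increase entropy,
\[
Mj(\bu)=d_1(\bu)\leq d_2(\bu)=\alpha_{\cS}L+j(\bu).
\]
Therefore $j(\bu)\leq\alpha_{\cS}L/(M-1)$, which is P3. \hfill$\blacksquare$

\end{document}
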